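\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bq}{\bar{q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SO}{{\rm SO}}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{remark}{Remark}

\begin{document}

\title{On irreducible finite subgroups of classical algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G05; Secondary 20C33, 20E28}

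\begin{abstract}
Let $G$ be a simple classical algebraic group in characteristic $p \geqs 0$, and let $V$ be a nontrivial $p$-restricted irreducible module other than the natural module and its dual. Let $H<G$ be a finite quasisimple group of Lie type in characteristic different from $p$. We prove that, apart from finitely many groups, $H$ is irreducible on $V$ only if it is symplectic over a field of order $2,3,5,7$ or $9$, or unitary over a field of order $2$ or $3$. Moreover, the natural module for $G$ is then among the smallest modules for $H$, and the highest weight of $V$ has degree at most $4$. With no exceptions, we also bound this degree in terms of the number of composition factors of $V|_H$ alone. This proves a strong form of a conjecture of Magaard, R\"ohrle and Testerman.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a simple algebraic group over an algebraically closed field $K$ of characteristic $p \geqs 0$. If a proper closed subgroup $H$ acts irreducibly on a nontrivial $KG$-module $V$, then $(G,H,V)$ is called an \emph{irreducible triple}. Such a triple prevents $H$ from being maximal in the classical group on $V$. The triples with $H$ connected were found by Dynkin \cite{Dy}, Seitz \cite{Se1} and Testerman \cite{Te} (see also \cite{CT}). For classical $G$, the extension to positive-dimensional subgroups was carried out in \cite{BGMT,BGT} and, up to a configuration involving spin modules, by Burness, Marion and Testerman \cite{BMT}.

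Much less is known when $H$ is finite, although this case is needed for the maximal subgroups of the finite classical groups. By Aschbacher's theorem \cite{As}, one has to decide when an irreducible quasisimple subgroup $H$ of $\SL(V)$ lies in a larger one. A basic possibility is that the larger group is of Lie type in characteristic $p$, while $H$ is of Lie type in another characteristic. This is the case we treat.

Earlier results restrict either $V$ or the natural module $W$ for $G$. Magaard, Malle and Tiep \cite{MMT} study the large composition factors of $\Lambda^2(W)$, $S^2(W)$ and $W \otimes W^*$. Their results are complete for $p=0$, but for $p>0$ and $H$ of even characteristic they give upper bounds on $\dim W$. Guralnick and Tiep treat the symmetric powers $S^k(W)$ with $k \geqs 4$ in \cite{GT2}, and in \cite{GT1} the complex groups that are irreducible on all the $G$-constituents of a small tensor power at once. For general $V$, the closest work is that of Magaard, R\"ohrle and Testerman \cite{MRT}. They prove that $V|_H$ is reducible when $H$ is classical and $W|_H$ is \emph{$Q$-linear large}, a condition that excludes the smallest modules, where the examples occur. They conjecture that without this condition the degree of the highest weight of $V$ is still bounded, in terms of the order of the field defining $H$. We will allow all $V$, all $W$, all $p$ and all Lie types.

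\begin{hyp}\label{h:main}
The group $G$ is a simply connected simple algebraic group of classical type over $K$, not of type $B$ if $p=2$, with natural module $W$ of dimension $d$. Furthermore:
\begin{itemize}
\item[H1.] $V=V_G(\lambda)$ is a nontrivial $p$-restricted irreducible $KG$-module;
\item[H2.] $H$ is a finite subgroup of $G$, and $HZ(G)/Z(G)$ is almost simple, with socle $S$ of Lie type over $\F_q$, where $q$ is a power of a prime $r \neq p$.
\end{itemize}
\end{hyp}

Write $\lambda=\sum_i a_i\lambda_i$ in terms of the fundamental dominant weights. As in \cite{MRT}, the \emph{degree} of $\lambda$ is
$$e(\lambda)=\sum_i \min\{i,d-i\}\,a_i \ \mbox{ if $G=\SL(W)$}, \qquad e(\lambda)=\sum_i i\,a_i \ \mbox{ otherwise.}$$
Thus $W$ and $W^*$ have degree $1$. If $S$ is classical, we measure the size of $W$ by its \emph{$U$-rank} $\rk(W)$, in the sense of Gurevich and Howe \cite{GH}. This is the largest rank of a form occurring as a character of a certain abelian unipotent subgroup $U$; see Section \ref{ss:class}.

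\begin{theorem}\label{t:main}
There is an absolute constant $c$ with the following property. Suppose Hypothesis \ref{h:main} holds, with $H$ quasisimple, $|S|>c$ and $e(\lambda) \geqs 2$. If $V|_H$ is irreducible, then $(S,W,\lambda)$ is one of the cases in Table \ref{tab:main}.
\end{theorem}

\begin{table}[h]
$$\begin{array}{llcl} \hline
 & S & \rk(W) & e(\lambda) \\ \hline
{\rm (i)} & {\rm PSp}_{2n}(3) & 1 & 2,3,4 \\
{\rm (ii)} & {\rm PSp}_{2n}(q),\ q \in \{5,7,9\} & 1 & 2 \\
{\rm (iii)} & {\rm PSp}_{2n}(q),\ q \in \{2,3\} & 2 & 2 \\
{\rm (iv)} & {\rm PSU}_m(2) & 1 & 2,3 \\
{\rm (v)} & {\rm PSU}_m(3) & 1 & 2 \\ \hline
\end{array}$$
\caption{The cases in Theorem \ref{t:main}}\label{tab:main}
\end{table}

\begin{remark}
The irreducible modules of $U$-rank $1$ for the groups in Table \ref{tab:main} are the Weil modules (see \cite{GMST}). In case (iii), the forms of rank $2$ occurring in $W$ are anisotropic. Infinite families of irreducible triples do occur: see \cite{MT,MMT} for squares of Weil modules and \cite{GMT} for cubes. Theorem \ref{t:main} gives a necessary condition only, and we do not decide which of the remaining weights give irreducible restrictions for a given $p$. We have not computed $c$, but we stress that it is independent of $p$, $G$ and $V$.
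\end{remark}

Theorem \ref{t:main} has the following consequence, which does not mention highest weights. Call a module \emph{tensor indecomposable} if it is not a tensor product of two projective representations of degree greater than $1$; for the groups considered here, this condition is investigated in \cite{MT}.

\begin{corol}\label{c:over}
Let $H<\SL(V)$ be a finite quasisimple group of Lie type in characteristic different from $p$, acting irreducibly and tensor indecomposably on $V$. If $|H/Z(H)|$ exceeds an absolute constant, then one of the following holds:
\begin{itemize}
\item[{\rm (a)}] every closed connected subgroup of $\SL(V)$ containing $H$ is of the form $\SL(V)$, $\Sp(V)$ or $\SO(V)$;
\item[{\rm (b)}] $H/Z(H)$ is one of the groups in Table \ref{tab:main} and $\rk(V) \leqs 4$.
\end{itemize}
\end{corol}

Our last result has no exceptional groups, and it does not require $H$ to be quasisimple or $V|_H$ to be irreducible. The case $\kappa=1$ proves the conjecture in \cite{MRT}, with a bound that is independent of $q$.

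\begin{theorem}\label{t:length}
For each positive integer $\kappa$ there is an integer $e_0(\kappa)$ such that if Hypothesis \ref{h:main} holds and $V|_H$ has at most $\kappa$ composition factors, then $e(\lambda) \leqs e_0(\kappa)$.
\end{theorem}

Here is an outline of the proofs. The main difficulty is the case where $S$ is classical of large Lie rank and $W$ is small. We do not construct submodules of $V|_H$ directly. Instead we construct subspaces that each element of $H$ moves only slightly, and use the fact that an irreducible module has no such subspace of intermediate dimension. This works in every characteristic (Section \ref{s:small}). It gives a dimension bound, from which we deduce Theorem \ref{t:length} in Section \ref{s:degree}. It also converts Theorem \ref{t:main} into a question about orthogonal decompositions of a small finite space, which we answer in Section \ref{s:large}. Groups of bounded Lie rank are handled by Harish-Chandra theory in Section \ref{s:bounded}, and Corollary \ref{c:over} is proved in Section \ref{s:over}. The main theorems of \cite{MMT,MRT} are not used.

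\section{Preliminaries}\label{s:prel}

\subsection{Notation and terminology}

We write $e=e(\lambda)$ and $\ell=\lfloor d/2 \rfloor$. If $A$ is an $r$-group and $Y$ is a $KA$-module, then $Y$ is semisimple. We write $Y^A$ for the fixed space and $Y_\psi$ for the eigenspace of a linear character $\psi$, and we say that $\psi$ \emph{occurs} in $Y$ if $Y_\psi \neq 0$. Linear characters are written additively. The constants implied by $O(\cdot)$ are absolute, and $x^{y+O(z)}$ denotes a two-sided estimate. We freely use the lower bounds of Landazuri and Seitz \cite{LS} for the degrees of projective representations of $S$ over $K$; only their orders of magnitude matter.

\subsection{Weights}

Set $W^+=W$ and $W^-=W^*$, and write weights in the usual coordinates $\varepsilon_i$. Estimates like the following appear in \cite[Section 4]{MRT}.

\begin{lem}\label{l:wt}
If $1 \leqs j \leqs \min\{e,\ell/8\}$, then $\dim V \geqs \binom{\ell}{j} \geqs (d/3j)^j$. If $e \leqs \ell/8$, then there are signs $\sigma_1,\ldots,\sigma_e$, all equal to $+$ unless $G=\SL(W)$, such that $\mu=\sum_i\sigma_i\varepsilon_i$ is a weight of $V$ and $V$ is a composition factor of
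$$T=W^{\sigma_1} \otimes \cdots \otimes W^{\sigma_e}.$$
\end{lem}

\begin{proof}
If $G=\SL(W)$, normalize $\lambda$ so that it has at most $d/2$ coordinates of each sign and their absolute values sum to $e$. The set of weights of a restricted irreducible module in type $A$ is saturated, for all $p$ \cite{Pr}. We apply this to $G$, or to a Levi subgroup of type $A_{\ell-1}$. If $\lambda$ has fewer than $j$ nonzero coordinates, then they are integers whose absolute values sum to $e$. Moving one unit at a time to a zero coordinate, we reach a weight of $V$ with exactly $j$ nonzero coordinates. For $j=e$ this gives $\mu$.

In all cases, $V$ has a weight with $j' \geqs j$ nonzero coordinates. Its orbit under the Weyl group has at least $\binom{\ell}{j}$ elements. Indeed, we can count supports, unless fewer than $j$ coordinates are zero. In that case we count the positions of the positive coordinates if $G=\SL(W)$, and sign changes otherwise. Finally, if $e \leqs \ell/8$ then $\lambda$ is the highest weight of a tensor product of exterior powers of $W$ and $W^*$, and this is a quotient of $T$.
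\end{proof}

Assume $e \leqs \ell/8$ and let $A$ be an $r$-subgroup of $H$. A \emph{selection} is a set $\delta=\{(\psi_1,\sigma_1),\ldots,(\psi_e,\sigma_e)\}$, where the $\psi_i$ are linear characters of $A$ of order $r$ occurring in $W$, and $\psi_i \neq \pm\psi_j$ for $i \neq j$.

\begin{lem}\label{l:sel}
To each selection $\delta$ one can attach a nonzero subspace $V_\delta$ of $V$, on which $A$ acts by $\sum_i\sigma_i\psi_i$, so that the following hold.
\begin{itemize}
\item[{\rm (i)}] The sum of the $V_\delta$ is direct, and $hV_\delta=V_{h\delta}$ for $h \in N_H(A)$.
\item[{\rm (ii)}] As a module for $C_H(A)$, the space $V_\delta$ is a direct sum of at most $e!$ copies of $\bigotimes_i (W_{\psi_i})^{\sigma_i}$.
\item[{\rm (iii)}] Suppose $A$ is abelian, and every solution of $\chi=\sum_i\sigma_i\psi_i$ in characters $\psi_i$ occurring in $W$ is a selection. Then $V_\chi$ is the sum of the corresponding $V_\delta$.
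\end{itemize}
\end{lem}

\begin{proof}
Let $\hat{G}$ be ${\rm GL}(W)$, $\Sp(W)$ or ${\rm O}(W)$, as appropriate. Since $V$ is stable under $\hat{G}$, we can write $V=T'/T''$ for $\hat{G}$-submodules $T'' \subset T'$ of $T$. Let $T_\delta$ be the sum of the subspaces of $T$ obtained from $\bigotimes_i (W_{\psi_i})^{\sigma_i}$ by permuting factors of equal sign.

Consider the diagonalizable group of elements of $\hat{G}$ acting as a scalar on each $W_\psi$ and trivially on the other isotypic components for $A$. Since $\psi_i \neq \pm\psi_j$, the $T_\delta$ are full weight spaces for this group, with distinct weights. Set $V_\delta=(T' \cap T_\delta)/(T'' \cap T_\delta)$. Then (i) and (iii) follow. So does (ii), because the stabilizer in $\hat{G}$ of all the $W_\psi$ is irreducible on $\bigotimes_i (W_{\psi_i})^{\sigma_i}$.

It remains to show that $V_\delta \neq 0$. Choose nonzero $w_i \in (W_{\psi_i})^{\sigma_i}$, and let $T(w) \subseteq T_\delta$ be spanned by the permutations of $w_1 \otimes \cdots \otimes w_e$. Unless $G$ is orthogonal and $r=2$, there is a maximal torus for which $w_i$ has weight $\sigma_i\varepsilon_i$. Then $T(w)$ is the $\mu$-weight space of $T$, and Lemma \ref{l:wt} applies.

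In the remaining case $p \neq 2$. Choose the $w_i$ orthonormal, and extend them to an orthonormal basis containing further vectors $w_1',\ldots,w_e'$. For a torus with weight vectors $w_i+\sqrt{-1}\,w_i'$, the $\mu$-weight space lies in the sum of the $T(z)$ with $z_i \in \{w_i,w_i'\}$. These are weight spaces for the group of sign changes, so $T' \cap T(z) \not\subseteq T''$ for some $z$. As $T(z)$ is $\hat{G}$-conjugate to $T(w)$, the result follows.
\end{proof}

If $e=2$ and $d$ is large then, after replacing $W$ by $W^*$ if necessary, $V$ is a composition factor of
\begin{equation}\label{e:D}
D \in \{\Lambda^2(W),\ S^2(W),\ W \otimes W^*\}.
\end{equation}
It is well known that $D$ has at most two other composition factors, and that these are trivial.

\subsection{Finite classical groups}\label{ss:class}

In this subsection and in Section \ref{s:small}, $H$ denotes $\SL_m(q)$, $\SU_m(q)$, $\Sp_m(q)$ or ${\rm Spin}^\epsilon_m(q)$. Set $\bq=q^2$ in the first two cases and $\bq=q$ otherwise. Let $N$ be the natural module. In the symplectic case all vectors are called singular. Unipotent subgroups of a spin group are identified with their images on $N$.

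To include linear groups, we take $N=N^+ \oplus N^-$ to be the sum of the natural module and its dual, with the natural pairing. In this case a vector is understood to lie in $N^+$ or $N^-$, and a subspace to have the form $X=X^+ \oplus X^-$. We say that $X$ has dimension $k$ if both summands do, and we put $\SL(X)=\SL(X^+) \times \SL(X^-)$.

For a totally singular subspace $X$, let $Q(X)$ be the unipotent radical of its stabilizer, and let $U(X)$ be the central subgroup of $Q(X)$ defined by $(g-1)N \subseteq X$. Write $Q_x=Q(\la x \ra)$. For $x,u \in X$, the group $U(X)$ contains the transformation
$$t(x,u)\colon y \mapsto y+(y,u)x \pm (y,x)u,$$
where the sign is $+$ only in the symplectic case. Having fixed a nontrivial additive character of $\F_q$, we identify the characters of $U(X)$ with \emph{forms} $\chi$ on $X$. In the four cases, these are respectively pairings $X^+ \times X^- \to \F_q$, hermitian forms, quadratic forms and alternating forms. Restriction of characters corresponds to restriction of forms, and the value of $\chi$ on $t(x,u)$ depends only on $\chi(x,u)$, being trivial if $\chi(x,u)=0$. For a quadratic form, $\chi(x,u)$, the rank and the radical $\Rad \chi$ all refer to the associated bilinear form.

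Fix a decomposition $N=L \oplus N_0 \oplus L^*$, with $L$ and $L^*$ totally singular of the largest possible dimension $n$ and $N_0=(L+L^*)^\perp$. Let $P$ be the stabilizer of $L$ and set $U=U(L)$. The \emph{$U$-rank} $\rk(Y)$ of a $KH$-module $Y$ is the largest rank of a character of $U$ occurring in $Y$. We write $Y_{\rm top}$ for the sum of the $Y_\chi$ with $\chi$ of this rank. It is a direct summand of $Y|_P$.

Assume $n$ is large. The conjugates of the $t(x,u)$ generate $H$, so $\rk(Y)=0$ only if $H$ acts trivially on $Y$. The isometry group of a nondegenerate form in dimension $k$ has order $\bq^{\,k^2/2+O(k)}$. Hence, if $\chi$ has rank $k \geqs 1$, then
\begin{equation}\label{e:orbit}
|\chi^P|=\bq^{\,kn-k^2/2+O(k)}.
\end{equation}

\section{Modules of small $U$-rank}\label{s:small}

Throughout this section, $n$ exceeds a suitable absolute constant, and $Y$ is a $KH$-module with $1 \leqs k=\rk(Y) \leqs 3n/4$. Let $\chi$ be a form of rank $k$ occurring in $Y$, and set $R=\Rad\chi$.

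\begin{lem}\label{l:fix}
If $0 \neq x \in R$, then $Q_x$ acts trivially on $Y_\chi$.
\end{lem}

\begin{proof}
Let $L_0$ be a complement to $R$ in $L$, and set $X=L_0+\la x \ra$. Let $Y' \supseteq Y_\chi$ be the eigenspace of $U(X)$ for $\chi|_X$, and let $u \in X^\perp$ be singular. The abelian group $U(X+\la u \ra)$ preserves $Y'$ and is conjugate to a subgroup of $U$. Its characters on $Y'$ therefore have rank at most $k$. They are nondegenerate on the $k$-space $L_0$, and they make $x$ orthogonal to $L_0$. So $x$ lies in their radicals, and $t(x,u)$ is trivial on $Y'$.

As $u$ varies, these elements generate the full preimage of $X^\perp/\la x \ra$ under the map $Q_x \to Q_x/U(\la x \ra) \cong x^\perp/\la x \ra$. (In the linear case, only the summand of $N$ not containing $x$ is relevant here.) As $L_0$ varies, the spaces $X$ intersect in $\la x \ra$, so the spaces $X^\perp$ span $x^\perp$.
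\end{proof}

In particular, a quadratic form $\chi$ vanishes on $R$, even if $r=2$. So $\chi$ induces a nondegenerate form on $E=L/R$. Let $I$ be its isometry group.

The next lemma is a statement about almost invariant subspaces, in the sense of Kazhdan and Polishchuk \cite{KP}. The submodularity argument is not new; see \cite[Lemma 3.6]{VZ} and \cite{PR} for closely related results. Define a metric on subspaces by $\partial(A,B)=\dim A+\dim B-2\dim(A \cap B)$.

\begin{lem}\label{l:almost}
Suppose $Y$ is irreducible and $A$ is a subspace with $\partial(A,gA) \leqs b$ for all $g \in H$. Then $\dim A \leqs b$ or $\dim Y/A \leqs b$.
\end{lem}

\begin{proof}
The function $f(B)=|H|^{-1}\sum_{g} \partial(B,gA)$ is $H$-invariant and satisfies
$$f(B+B')+f(B \cap B') \leqs f(B)+f(B').$$
So the subspaces minimizing $f$ are closed under intersection, and the smallest one is a submodule. Therefore $f(0)=\dim A$ or $f(Y)=\dim Y/A$ is at most $f(A) \leqs b$.
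\end{proof}

For complex representations, statements like the following belong to the theory of the eta correspondence \cite{GH,Pan}.

\begin{prop}\label{p:top}
If $Y$ is irreducible, then $Y_{\rm top}$ is an irreducible $KP$-module and
$$\dim Y<2\dim Y_{\rm top} \leqs \bq^{\,kn-k^2/4+O(k)}.$$
\end{prop}

\begin{proof}
Write $L=L' \oplus L''$ with $\dim L''=3$, and decompose $L^*$ dually. Let $H''$ be the quasisimple classical subgroup of $H$ acting on $L'' \oplus N_0 \oplus L''^*$. It normalizes $Q'=Q(L') \leqs P$ and centralizes $U(L')$.

\smallskip
\noindent\emph{Claim.} If $\chi'$ is a form of rank $k$ on $L'$, then every $Q'$-submodule of $Y_{\chi'}$ is $H''$-invariant.
\smallskip

Let $\xi$ be a character of $U$ on $Y_{\chi'}$. It has rank $k$, so $L=L'+\Rad\xi$. Hence all the values $\xi(x,u)$ are determined by those with $x \in L'$, and so by the restriction of $\xi$ to $U \cap Q'$. It follows that for $x,u \in L''$, the element $t(x,u)$ acts as a scalar on each eigenspace of $U \cap Q'$ in $Y_{\chi'}$. It therefore preserves every $Q'$-submodule. Since $H''$ permutes these submodules and is generated by the conjugates of these elements, the claim follows.

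Now let $A$ be a simple $P$-submodule of $Y_{\rm top}$, and let $A'$ be the sum of the $A_\xi$ for which $\xi|_{L'}$ has rank $k$. By the claim, $A'$ is $H''$-invariant. The rank of $\xi$ drops on $L'$ only if $L'$ lies in a hyperplane containing $\Rad \xi$. By counting these hyperplanes, we see that this happens for a proportion $\eta=O(2^{k-n})$ of each $\SL(L)$-orbit. Thus $\partial(A,hA) \leqs 2\eta\dim A$ for $h \in H''$.

Each simple reflection in the Weyl group has a representative in $P$ or in $H''$. By the Bruhat decomposition, every $g \in H$ is a product of elements of $P$ and at most $m^2$ elements of $H''$. The triangle inequality gives
$$\partial(A,gA) \leqs 2m^2\eta\dim A<\dim A.$$
By Lemma \ref{l:almost}, $\dim A>\frac{1}{2}\dim Y$. Applying this to $Y^*$, we see that every simple quotient of $Y_{\rm top}$ also has dimension greater than $\frac12\dim Y$. Hence $A=Y_{\rm top}$.

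By Clifford theory, $Y_{\rm top}$ is induced from the irreducible $P_\chi$-module $Y_\chi$. The group generated by $U$ and the $Q_x$ with $x \in R$ acts on $Y_\chi$ by scalars, by Lemma \ref{l:fix}. It contains all elements of $\SL(L)$ that stabilize $R$ and are trivial on $E$, and it covers the subgroup $R \otimes N_0$ of $Q(L)/U \cong L \otimes N_0$. So modulo scalars, $P_\chi$ induces a group of order at most $|I|\bq^{\,O(k)}$, and $\dim Y_\chi \leqs \bq^{\,k^2/4+O(k)}$. Now apply \eqref{e:orbit}.
\end{proof}

Let $\Delta$ be a set on which $I$ acts. We say that $g \in I$ is \emph{good} for $\delta \in \Delta$ if $g\delta \neq \delta$ and $g$ is centralized by $I_\delta \cap I_{g\delta}$. Elements of this kind are used in \cite{HHM} to show that induced modules are reducible.

\begin{lem}\label{l:good}
Suppose $Y$ is irreducible and $Y_\chi=\bigoplus_{\delta \in \Delta}Y_\delta$, where the $Y_\delta$ are nonzero and $P_\chi$ permutes them via its natural map to $I$. Then no $\delta \in \Delta$ has a good element.
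\end{lem}

\begin{proof}
Write $\Gamma=P_\chi$ and $Q=Q(L)$, and suppose $g$ is good for $\delta$. By Proposition \ref{p:top}, $Y_\chi$ is irreducible, so it is induced from the $\Gamma_\delta$-module $Y_\delta$. By Mackey's formula and Schur's lemma, it suffices to find a nonzero map $Y_\delta \to Y_{g\delta}$ commuting with $\Gamma_\delta \cap \Gamma_{g\delta}$.

Choose a complement $L_0 \cong E$ to $R$, and lift $g$ to an element $\tilde{g} \in \SL(L) \leqs H$ preserving $L_0$ and $R$. Consider the operator
$$\phi=\sum_{y \in Q} y\tilde{g}y^{-1}$$
on $Y_\chi$. It commutes with $Q$ and maps $Y_\delta$ to $Y_{g\delta}$. If $h \in \Gamma_\delta \cap \Gamma_{g\delta}$ lies in the Levi factor of $P$, then $[h,\tilde{g}]$ belongs to $\SL(L)$ and is trivial on $E$, so it is trivial on $Y_\chi$ by Lemma \ref{l:fix}. Thus $\phi$ commutes with $\Gamma_\delta \cap \Gamma_{g\delta}$.

By the same lemma, the image $\mathcal{A}$ of $KQ$ in ${\rm End}(Y_\chi)$ is a quotient of a twisted group algebra of $E \otimes N_0$. The commutator pairing comes from $\chi$ and the form on $N_0$, and is nondegenerate. So the twisted group algebra is simple and equal to $\mathcal{A}$. Write $\phi\tilde{g}^{-1}=\sum_y y\tilde{g}y^{-1}\tilde{g}^{-1} \in \mathcal{A}$. A term contributes to the coefficient of the identity only if the image of $y$ lies in $C_E(g) \otimes N_0$. Such a $y$ acts as a scalar multiple of an element centralized by $\tilde{g}$, so it contributes $1$. The coefficient is therefore a power of $r$, and $\phi\tilde{g}^{-1} \neq 0$. As $\mathcal{A}$ is simple, it is faithful on $Y_{g\delta}$. Hence $\phi(Y_\delta) \neq 0$.
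\end{proof}

\section{Bounding the degree}\label{s:degree}

\begin{proof}[Proof of Theorem \ref{t:length}]
We have $\dim V \leqs \kappa|{\rm Aut}(S)|$. Since $\lambda$ is restricted, $\dim V$ exceeds each $a_i$, and it also exceeds the rank of $G$. So we may assume that $|S|$ is large in terms of $\kappa$.

Let $\rho$ be the untwisted Lie rank of $S$. By \cite{LS} we have $d \geqs q^{\rho/3}$, so $\dim V \leqs d^{O(\rho)}$. Lemma \ref{l:wt}, with $j=\min\{e,\lfloor\sqrt{\ell}\rfloor\}$, gives $j=O(\rho)$. As $\sqrt{\ell}/\rho \to \infty$, it follows that $e=j=O(\rho)$. We may therefore assume that $S$ is classical, with $n$ large in terms of $\kappa$, and that $e=O(n)$ and $e \leqs \ell/8$.

Let $H_0$ be the simply connected cover of $S$, acting via the last term of the derived series of $H$, and set $s=\rk(W) \geqs 1$. By \eqref{e:orbit},
\begin{equation}\label{e:d}
d \geqs \bq^{\,sn-s^2/2-O(s)}.
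\end{equation}
If $s>n/8$ then $\dim V \leqs d^{O(1)}$, and Lemma \ref{l:wt} bounds $e$.

Assume $s \leqs n/8$. Set $e_1=\min\{e,\lfloor 3n/4s \rfloor\}$ and $k=e_1s$. The product of the first $e_1$ factors of $T$ has $U$-rank at most $k$. Applying Proposition \ref{p:top} to its composition factors, we see that every $KH_0$-composition factor of $T$ has dimension at most $\bq^{\,kn-k^2/4+O(k)}d^{e-e_1}$. Now $V|_{H_0}$ has at most $\kappa|{\rm Out}(S)| \leqs \kappa\bq^{\,O(1)}$ composition factors, and $\dim V \geqs (d/3e)^e$. Using \eqref{e:d}, we obtain
\begin{equation}\label{e:key}
\bq^{\,k^2/4-ks/2-O(k)} \leqs \kappa(3e)^e.
\end{equation}
If $e_1<e$, then $k \geqs 5n/8$. The logarithm of the left-hand side is then at least a positive multiple of $n^2$, while that of the right-hand side is $O(n\log n)$. This is impossible, so
\begin{equation}\label{e:es}
es \leqs 3n/4.
\end{equation}
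Thus $k=es$, and the exponent in \eqref{e:key} is at least $e^2/8$ once $e$ exceeds an absolute constant. Then $2^{e^2/8} \leqs \kappa(3e)^e$, which bounds $e$.
\end{proof}

\section{Classical subgroups of large Lie rank}\label{s:large}

In this section we prove the following.

\begin{thm}\label{t:large}
The conclusion of Theorem \ref{t:main} holds if $S$ is classical and $n$ exceeds an absolute constant. Moreover, if $V|_H$ is irreducible then $\rk(V) \leqs 4$.
\end{thm}

Assume that $V|_H$ is irreducible and $e \geqs 2$. We replace $H$ by the simply connected cover of $S$, and set $s=\rk(W)$. By Theorem \ref{t:length}, $e \leqs e_0(1)$, so Lemma \ref{l:sel} is available.

\subsection{Proof of Theorem \ref{t:large}, Part I}

We first bound $s$. As in \cite{MRT}, where the strategy is credited to Liebeck and Seitz, we use Frobenius reciprocity.

\begin{prop}\label{p:bigs}
We have $s \leqs n/8$.
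\end{prop}

\begin{proof}
Suppose $s>n/8$. Fix a large odd absolute constant $a>e_0(1)$, and take $n$ large in terms of $a$. Let $L_a$ be an $a$-space in $L$, with stabilizer $P_a$. Set $Q_a=Q(L_a)$ and $N'=L_a^\perp/L_a$, and let $H'$ be the quasisimple factor of a Levi subgroup that acts on $N'$. The characters of $Q_a/U(L_a)$ correspond to linear maps $\theta\colon L_a \to N'$, where the value on $t(x,u)$ is given by $(\theta(x),u)$.

Let $\Theta$ be the set of injective maps with totally singular image. Then $H'$ is transitive on $\Theta$, the group $\SL(L_a)$ acts freely on the pairs $\{\pm\theta\}$, and
\begin{equation}\label{e:theta}
|\Theta|=|N'|^a\bq^{\,-a^2/2+O(a)}, \qquad |H:P_a|=|N'|^a\bq^{\,a^2/2+O(a)}.
\end{equation}
Let $w$ be the common dimension of the $W_\theta$ with $\theta \in \Theta$.

\smallskip
\noindent\emph{Claim.} We have $w \geqs 2$ and $w|\Theta| \leqs \bq^{\,-a^2/2+O(a)}d$.
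\smallskip

Take a form of rank $s$ occurring in $W$. It vanishes on some $(2a+2)$-space $X \subset L$ meeting its radical trivially. Decomposing $W^{U(X)}$ under $Q(X)$, we find an injective character $\tilde\theta\colon X \to X^\perp/X$ occurring in $W$. After conjugating, we may assume that $L_a \subset X$ and $\tilde\theta(L_a)$ is totally singular. The components of $W_{\tilde\theta}$ under $Q_a$ have characters $\theta$ with $\theta(x) \equiv \tilde\theta(x)$ modulo $X$, and these lie in $\Theta$.

Choose $x \in X \setminus L_a$ and a singular $u \in X^\perp$, orthogonal to $\tilde\theta(L_a)$, such that $t(x,u)$ is nontrivial on $W_{\tilde\theta}$. This element fixes all the above $\theta$, so it is nontrivial on one of the $W_\theta$. For a suitable Levi subgroup it lies in $H'_\theta$, which is perfect. Hence $w \geqs 2$.

At least half of the $\theta \in \Theta$ have image meeting $(L/L_a)^\perp$ trivially. The sum of these $W_\theta$ is $U$-invariant, and every form $\xi$ occurring in it vanishes on $L_a$ and has $L_a \cap \Rad\xi=0$. Such forms make up a proportion at most $\bq^{\,-a^2/2+O(a)}$ of any $\SL(L)$-orbit. To see this, fix $\xi$ and choose a basis of $L_a$ at random: the $i$-th vector has to satisfy $i-1$ independent linear conditions. The claim follows.

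Suppose $e \geqs 3$. Choose $e$ characters in the $\SL(L_a)$-orbit of some $\theta \in \Theta$. They give a selection $\delta$ for $Q_a$, and $V_\delta$ is a nonzero $Q_aH'_\theta$-submodule of dimension at most $e!\,w^e$. Since $w \leqs d/|\Theta|$, Frobenius reciprocity and \eqref{e:theta} give
$$\dim V \leqs \bq^{\,O(a^2)}|N'|^{2a}\,e!\,w^e \leqs \bq^{\,O(ea^2)}|N'|^{-a}d^e.$$
For large $n$, this contradicts Lemma \ref{l:wt}.

Suppose $e=2$, and let $D$ be as in \eqref{e:D}. For $\theta \in \Theta$, let $D_\theta$ be the image in $D$ of $W_\theta \otimes W_{-\theta}$, or of $W_\theta \otimes (W_\theta)^*$ if $D=W \otimes W^*$. It is fixed by $Q_a$, and it is nonzero because $w \geqs 2$. The group $\SL(L_a)$ permutes these subspaces freely. So its fixed space $B$ on their sum is a $P_a$-submodule with
$$2<\dim B \leqs w^2|\Theta|/|\SL(L_a)|.$$
The $H$-submodule generated by $B$ must have $V$ as a composition factor. By the claim and \eqref{e:theta},
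$$\dim V \leqs |H:P_a|\dim B \leqs \bq^{\,-a^2+O(a)}d^2.$$
As $a$ is large, this again contradicts Lemma \ref{l:wt}.
\end{proof}

\subsection{Proof of Theorem \ref{t:large}, Part II}

By Proposition \ref{p:bigs} and \eqref{e:es}, we have $es \leqs 3n/4$. Take any form of rank $s$ occurring in $W$, and choose $\SL(L)$-conjugates $\chi_1,\ldots,\chi_e$ of it in disjoint sets of coordinates. Then $\chi=\sum_i\sigma_i\chi_i$ has rank $es$, and it occurs in $V$ by Lemma \ref{l:sel}. Since $\rk(T) \leqs es$, we get $\rk(V)=es$. Define $E$ and $I$ as in Section \ref{s:small}.

In any expression $\chi=\sum_i\sigma_i\xi_i$ with the $\xi_i$ occurring in $W$, each $\xi_i$ has rank $s$. So there is an orthogonal decomposition $E=E_1 \perp \cdots \perp E_e$ such that $\sigma_i\xi_i$ is the composite of $\chi$ with the projection to $E_i$. In particular, the expression is a selection. The group $I$ permutes the set $\Delta$ of these selections, and Lemma \ref{l:sel} gives
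$$V_\chi=\bigoplus_{\delta \in \Delta}V_\delta, \qquad V_\delta \neq 0.$$
Let $\delta=\{E_1,\ldots,E_e\}$ be the decomposition given by the $\chi_i$. Its members are isometric up to sign. Forgetting the labels $\sigma_i$ can only enlarge stabilizers, so by Lemma \ref{l:good} there is no good element for the unlabelled decomposition $\delta$. We now construct one in almost all cases.

Let $h$ denote an arbitrary element of $I_\delta \cap I_{g\delta}$. In Cases 2--5, $g$ is trivial on $E_i$ for $i>j$, and $gE_i \notin \delta$ for $i \leqs j$. Then $h$ permutes $\delta \cap g\delta$, so it preserves $E_1+\cdots+E_j$, and we may work in this subspace.

\medskip
\noindent\emph{Case 1.} $H$ is linear.
\smallskip

Here $I={\rm GL}(E^+)$ and $\delta$ is a direct decomposition of $E^+$. Let $g=1+\nu$, where $\nu \neq 0$ maps $E_2^+$ to $E_1^+$ and kills the other summands. Then $\delta$ and $g\delta$ differ in just one member. So $h$ commutes with the projections to $E_2^+$ and to $gE_2^+$ along the other members. Their difference is $\nu$, so $g$ is good.

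\medskip
\noindent\emph{Case 2.} $H$ is not linear and the $E_i$ contain nonzero singular vectors $v_i$.
\smallskip

Let $g=1+\nu$, where $\nu(y)=\chi(y,v_1)v_2 \pm \chi(y,v_2)v_1$ and the sign makes $g$ an isometry. Let $\pi$ be the projection of $E_1+E_2$ onto $E_1$, and let $\pi'=g\pi g^{-1}$. From $\nu^2=0$ and $\pi\nu=\nu(1-\pi)$ we get
$$\pi'-\pi=\nu(2\pi-1), \qquad \pi'+\pi-1=g(2\pi-1).$$
The first map is nonzero and nilpotent, and the second is invertible. So $g\delta \neq \delta$, and conjugation by $h$ either fixes $\pi$ and $\pi'$, or sends them to $1-\pi$ and $1-\pi'$. In both cases it fixes $\nu=(\pi'-\pi)(2\pi-1)$, so $g$ is good.

\smallskip
This eliminates the linear and orthogonal groups. We are left with $s=1$, or $H$ symplectic and the $E_i$ anisotropic planes.

\medskip
\noindent\emph{Case 3.} $s=1$ and $E_1,\ldots,E_j$ are isometric, with $j$ as in the following table.
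$$\begin{array}{llcl} \hline
H & q & j & b \\ \hline
\mbox{unitary} & q \geqs 5 \mbox{ odd} & 2 & (\zeta-1)/2,\ \zeta \mbox{ of order } q+1 \\
 & q \geqs 4 \mbox{ even} & 2 & b \in \F_q \setminus \F_2 \\
 & 3 & 3 & \sqrt{-1} \\
 & 2 & 4 & 1 \\
\mbox{symplectic} & 5,\,7 & 3 & -2/3 \\
 & 3 & 5 & -1 \\ \hline
\end{array}$$

After scaling the form, choose orthonormal $u_i \in E_i$. Set $v=u_1+\cdots+u_j$ and $gu_i=u_i+bv$. Let $\bar{b}=b^q$. In each row $b+\bar{b}+jb\bar{b}=0$, so $g$ is an isometry. Also $1+b+\bar{b} \neq 0$, so the coordinates $1+b$ and $b$ of $gu_i$ have different norms. Each $gu_i$ has at least two nonzero coordinates.

Permutations of the $u_i$ commute with $g$, so we may assume that $h$ is diagonal. Then $h$ preserves the norms of coordinates, so it fixes each line $\la gu_i \ra$. It is therefore constant on the support of each $gu_i$, and hence scalar. So $g$ is good.

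\smallskip
Nondegenerate hermitian lines are all isometric, so for unitary groups only (iv) and (v) in Table \ref{tab:main} remain. From now on $H$ is symplectic.

\medskip
\noindent\emph{Case 4.} $s=1$, so $q$ is odd.
\smallskip

The rotations of the plane $E_1+E_2$ form a cyclic group of order $q \pm 1$. Those preserving $\{E_1,E_2\}$ form a subgroup of order $4$ if the lines are isometric, and of order $2$ otherwise. Suppose $q \geqs 11$, or $q \geqs 5$ and the lines are not isometric. (In the latter case the rotation group has order at least $6$.) Then there is a rotation $g$ with $g^2\delta \neq \delta$. If $h$ were a reflection on the plane, we would have $g^{-1}\delta=hgh^{-1}\delta=g\delta$. So $h$ is a rotation and $g$ is good. Together with Case 3, this shows that $q \leqs 9$, and that $e=2$ if $q=5$ or $7$.

Suppose $q=3$ and $e \geqs 5$. By Case 3, no five of the lines are isometric. So we may assume that $u_1,\ldots,u_4$ have norms $1,1,1,-1$, where $E_i=\la u_i \ra$. Let $g$ be the reflection in $v=u_1+\cdots+u_4$, so that $gu_4=u_4+v$. Considering norms, $h$ fixes the lines $\la u_4 \ra$ and $\la u_4+v \ra$. Comparing fourth coordinates, it acts on both by the same sign. So $hv=\pm v$ and $g$ is good. Thus $e \leqs 4$ when $q=3$.

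\medskip
\noindent\emph{Case 5.} The $E_i$ are anisotropic planes.
\smallskip

Suppose $q \geqs 5$ is odd. Choose non-isometric lines $\la v_i \ra \subset E_i$ for $i=1,2$, and let $g$ be the rotation of $\la v_1,v_2 \ra$ from Case 4. The nonzero intersections $E_i \cap gE_{i'}$ with $i,i' \leqs 2$ are the two lines $E_i \cap v_i^\perp$. So $h$ preserves $\la v_1,v_2 \ra$ and the two decompositions induced on it. As before, $g$ is good.

Suppose $q \geqs 4$ is even. The isometry group of $E_1+E_2$ is ${\rm O}_4^+(q) \cong \SL_2(q) \wr 2$, and the stabilizer of $\{E_1,E_2\}$ is $J \wr 2$, with $J$ dihedral of order $2(q+1)$. Take an involution $x \in J$ and another involution $y \in \SL_2(q)$ commuting with it. Then $J \cap J^y=\la x \ra$. So $g=(y,y)$ is centralized by $(J \wr 2) \cap (J^y \wr 2)=\la x \ra \wr 2$, and it is good.

Suppose $q=2$ and $e \geqs 3$. Choose nonzero $v_i \in E_i$, and let $g$ be the transvection in the nonsingular vector $v=v_1+v_2+v_3$. The nonzero intersections $E_i \cap gE_{i'}$ with $i,i' \leqs 3$ are the lines $\la v_i \ra$. So $h$ fixes $v$, and $g$ is good.

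\medskip
It remains to exclude $e \geqs 3$ when $(q,s)=(9,1)$ or $(3,2)$. By Lemma \ref{l:fix}, the stabilizer of $\chi$ in the Levi factor ${\rm GL}(L)$ acts on $V_\chi$ through $I \times \F_q^\times$. So $V_\chi$ is an irreducible $KI$-module, and $(\dim V_\chi)^2 \leqs |I|/2$. On the other hand $\dim V_\chi \geqs |I:I_\delta|$. Hence
$$|I| \leqs \tfrac12|I_\delta|^2 \leqs \tfrac12\left(|{\rm O}(E_1)|^e\,e!\right)^2,$$
where $|{\rm O}(E_1)|$ is $2$ or $8$ respectively. This fails for $e=3$, since $|{\rm O}_3(9)|=1440>1152$ and $|{\rm O}_6^\pm(3)|>2\cdot 10^7>3072^2/2$. In passing from $e-1$ to $e \geqs 4$, the right-hand side is multiplied by $4e^2$ or $64e^2$, while $|I|$ is multiplied by at least $9^{e-2}$ or $3^{4e-5}$. So it fails for all $e \geqs 3$.

Only the cases in Table \ref{tab:main} survive, and in each of them $\rk(V)=es \leqs 4$. This proves Theorem \ref{t:large}. \qed

\section{Subgroups of bounded Lie rank}\label{s:bounded}

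In view of Theorem \ref{t:large}, the following result completes the proof of Theorem \ref{t:main}.

\begin{thm}\label{t:bounded}
Suppose Hypothesis \ref{h:main} holds, with $H$ quasisimple and $e \geqs 2$. If $q$ is sufficiently large in terms of the Lie rank of $S$, then $V|_H$ is reducible.
\end{thm}

We replace $H$ by the simply connected group, and write $C$ for constants depending only on its Lie rank. Seeking a contradiction, assume that $V|_H$ is irreducible. By Theorem \ref{t:length}, $e$ is bounded. Let $U_MM$ be a parabolic subgroup of $H$, possibly $H$ itself, with unipotent radical $U_M$ and Levi factor $M$.

\begin{lem}\label{l:hc}
We have $\dim V^{U_M} \leqs C|M|_r$, and each element of $Z(M)$ has a minimal polynomial of degree at most $C$ on $V^{U_M}$.
\end{lem}

\begin{proof}
The module $V$ is a quotient of a module that is Harish-Chandra induced from a simple cuspidal module. By the Mackey formula (see \cite[Chapter 1]{CE}), $V^{U_M}$ is a quotient of a direct sum of at most $C$ modules, each Harish-Chandra induced to $M$ from a simple module for a Levi subgroup $M_0 \leqs M$. As $Z(M) \leqs Z(M_0)$, the group $Z(M)$ acts by scalars on each summand. A simple $KM_0$-module has dimension at most $C|M_0|_r$ (see \cite[Section 2]{Se2}), so each summand has dimension at most $C|M|_r$.
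\end{proof}

A cocharacter defining the parabolic subgroup gives a homomorphism $\gamma\colon\F_q^\times \to Z(M)$. There is a subgroup $F_0 \leqs \F_q^\times$ of order at most $C$ such that, for $t \notin F_0$, the element $\gamma(t)$ centralizes no nontrivial element of $U_M$ or its opposite. Set $q_0=|\F_q^\times:F_0|$.

\begin{lem}\label{l:cong}
Suppose $e=2$ and $M'$ is of type $A_1(q)$, ${}^2A_2(q)$ or ${}^2B_2(q)$, or of type $B_2(q)$ with $q$ even. Then $M'$ is trivial on $W^{U_M}$. Moreover, if $\theta$ is a nontrivial linear character of an $r$-subgroup $A \leqs M'$, then $q_0$ divides $\dim W_\theta$.
\end{lem}

\begin{proof}
If $M'$ is nontrivial on $W^{U_M}$, then by \cite{LS} this space has dimension at least a constant multiple of $q$, $q^2$, $q^{3/2}$ or $q^3$, respectively. By \eqref{e:D}, $\dim V^{U_M}$ is then at least a constant multiple of $q^2$, $q^4$, $q^3$ or $q^6$. But $|M|_r$ is $q$, $q^3$, $q^2$ or $q^4$, which contradicts Lemma \ref{l:hc}.

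Let $\varphi$ be a complex virtual character of $H$ extending the Brauer character of $W$. Define a virtual character of $M$ by
$$\varphi_0(x)=\varphi(x)-|U_M|^{-1}\sum_{y \in U_M}\varphi(xy).$$
If $t \notin F_0$ and $u \in A$, then $x=\gamma(t)u$ has trivial centralizer in $U_M$. So all elements of $xU_M$ are conjugate, and $\varphi_0(x)=0$. Thus the $\theta$-isotypic part of $\varphi_0$ gives a virtual character of $\F_q^\times$ that vanishes outside $F_0$. Its degree is therefore divisible by $q_0$. This degree is $\dim W_\theta-\dim (W^{U_M})_\theta=\dim W_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounded}]
Taking $M=H$ in Lemma \ref{l:hc} gives $\dim V \leqs C|H|_r$. For the groups below, $d$ is at least a constant multiple of the indicated power of $q$, by \cite{LS} (and \cite{Ti} for $G_2$).
$$\begin{array}{lcccccc} \hline
S & A_1 & {}^2B_2 & {}^2G_2 & G_2\ (r=3) & F_4\ (r=2) & {}^2F_4 \\ \hline
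d & q & q^{3/2} & q^2 & q^4 & q^{11} & q^{11/2} \\
|H|_r & q & q^2 & q^3 & q^6 & q^{24} & q^{12} \\ \hline
\end{array}$$
By Lemma \ref{l:wt}, the first four cannot occur, and $e=2$ for the last two.

Let $Z$ be the group of order $q$ formed by the long root elements for the highest root, and let $Q$ be the unipotent radical of $N_H(Z)$. Some nontrivial character $\psi$ of $Z$ occurs in $W$.

Suppose $S={}^2F_4(q)$. Then $d \leqs Cq^6$, and all nontrivial characters of $Z$ are conjugate, so $\dim W_\psi \leqs Cq^5$. The group $Q$ has an abelian normal subgroup of order $q^5$, whose $q^4$ characters over $\psi$ it permutes transitively. Each of their eigenspaces is a module for a Suzuki $2$-group of order $q^2$ with centre $Z$. So $q^4\sqrt{q/2}$ divides $\dim W_\psi$ (compare the bound in \cite{LS}). By Lemma \ref{l:cong}, with $M'={}^2B_2(q)$ containing $Z$, so does the odd number $q_0$. This is a contradiction.

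In the other cases, let $T_0 \cong \F_q^\times$ be the image of the coroot of the highest root. It is central in a Levi factor of $N_H(Z)$, and $t \in T_0$ acts on $Z$ as the scalar $t^2$. Call $H$ \emph{degenerate} if $r=2$ and $H$ is symplectic or of type $F_4$. If $H$ is not degenerate, then the commutator map is a nondegenerate alternating $\F_q$-form on $Q/Z$ (see \cite[Section 4]{CKS}). In this case each nontrivial character of $Z$ lies under a unique irreducible character of $Q$, which vanishes outside $Z$.

\medskip
\noindent\emph{Case 1.} $e \geqs 3$.
\smallskip

If $H$ is degenerate, then it is symplectic, and $Q$ is an $\F_q$-space on which $t$ acts as $t^2$; here we replace $Z$ by $Q$ and choose $\psi$ accordingly. Since $e \geqs 3$ and $q$ is large, there are $t_i \in \F_q^\times$ with $\sum_i\sigma_it_i^2=0$ and $t_i^2 \neq \pm t_j^2$ for $i \neq j$. Indeed, the equation has about $q^{e-1}$ solutions, and each inequality excludes at most $Cq^{e-2}$ of them.

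The characters $t_i^2\psi$ form a selection $\delta$ for $Z$. By Lemma \ref{l:sel}(ii), $Z$ is trivial on $V_\delta$ and the Brauer character of $Q$ on $V_\delta$ vanishes outside $Z$. So $V_\delta^Q \neq 0$. The stabilizer of $\delta$ in $T_0$ has order at most $2e$. Hence a generator of $T_0$ cyclically permutes at least $(q-1)/2e$ independent nonzero subspaces of $V^Q$. This contradicts Lemma \ref{l:hc}.

\medskip
\noindent\emph{Case 2.} $e=2$.
\smallskip

Let $D$ be as in \eqref{e:D}, and let $D_\psi$ be the image in $D$ of $W_\psi \otimes W_{-\psi}$, or of $W_\psi \otimes (W_\psi)^*$ if $D=W \otimes W^*$. It suffices to show that $D_\psi^Q \neq 0$. For then a generator of $T_0$ cyclically permutes at least $(q-1)/4$ independent nonzero subspaces of $D^Q$, which contradicts Lemma \ref{l:hc} as before. This is clear if $D=W \otimes W^*$, so assume $D=\Lambda^2(W)$ or $S^2(W)$.

Suppose $q$ is odd. It is enough to show that $-\psi$ occurs in $W$. The nontrivial characters of $Z$ are all conjugate unless $H$ is symplectic, so assume that it is, and that $-\psi$ does not occur. A quadratic form of rank at least $2$ takes every value, so $\rk(W)=1$. Let $0 \neq x \in L$. A form of rank at most $1$ that vanishes at $x$ has $x$ in its radical. So $U \cap Q_x$ is trivial on $W^{U(\la x \ra)}$, and hence so is its normal closure $Q_x$ in the stabilizer of $\la x \ra$. Thus, for $\chi$ of rank $1$, the space $W_\chi$ is fixed by all $Q_x$ with $x \in \Rad\chi$. These groups generate a subgroup containing $U_M$, where $M'=\Sp_2(q)$ acts nontrivially on $W_\chi$. This contradicts Lemma \ref{l:cong}.

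Now suppose $q$ is even. We show that a self-dual irreducible $KQ$-module $\tau$ occurs at least twice in $W_\psi$. Then $D_\psi$ contains $\tau \otimes \tau$, and we are done.

If $H$ is not degenerate, then $W_\psi$ is a multiple of a single self-dual $\tau$, of $2$-power dimension. There is a Levi subgroup $M$ with $Z \leqs M'$ and $M'$ of type $A_1(q)$ or ${}^2A_2(q)$. By Lemma \ref{l:cong}, the multiplicity of $\tau$ is divisible by $q_0>1$.

Finally, suppose $H$ is degenerate. Then $Z(Q)$ is the group $Q_x$ for $H=\Sp_{2n}(q)$, or for the subsystem subgroup $\Sp_8(q)$ of $F_4(q)$. Correspondingly, $Q=Z(Q)$, or $Q$ is the central product of $Z(Q)$ and a special group $q^{1+8}$. Each character $\nu$ of $Z(Q)$ over $\psi$ lies under a unique irreducible module $\tau_\nu$ for $Q$. It is self-dual, of dimension $1$ or $q^4$ respectively. Suppose that no $\tau_\nu$ occurs twice in $W$, and fix one that occurs.

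Let $M$ be a Levi subgroup of type $B_2$ generated by the maximal torus and root subgroups, including $Z$, and set $A=Z(Q) \cap M$. The characters of $Z(Q)$ over $\psi$ correspond to the quadratic forms polarizing to the symplectic form on $x^\perp/\la x \ra$. Each such form is an orthogonal sum of a binary form and hyperbolic planes. So after conjugating, we may assume that $\nu$ is trivial on the root subgroups of $Z(Q)$ outside $M$. Then $\gamma(\F_q^\times)$ fixes $\nu$, and it permutes the other extensions of $\nu|_A$ in orbits of length divisible by $q_0$. Hence
$$\dim W_{\nu|_A} \equiv \dim\tau_\nu \equiv 1 \pmod{q_0},$$
which contradicts Lemma \ref{l:cong}.
\end{proof}

\section{Connected overgroups}\label{s:over}

\begin{proof}[Proof of Corollary \ref{c:over}]
Let $X$ be a closed connected subgroup with $H \leqs X \leqs \SL(V)$. As $X$ is irreducible, it is semisimple. Let $G$ be its simply connected cover, and replace $H$ by a quasisimple subgroup of $G$ mapping onto it. Since $V|_H$ is tensor indecomposable, $G$ is simple. If $p=2$ and $G$ has type $B$, we compose with the special isogeny from the group of type $C$, which does not change $X$.

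By Steinberg's tensor product theorem, $V$ is a Frobenius twist of a restricted module $V_G(\lambda)$. Frobenius morphisms are bijective, so we may remove the twist without changing $X$. If $|H/Z(H)|$ is large, then by \cite{LS} the group $H$ has no nontrivial projective representation of degree at most $248$ over $K$. So $G$ is classical, and Hypothesis \ref{h:main} holds. If $e(\lambda)=1$, then $X$ is $\SL(V)$, $\Sp(V)$ or $\SO(V)$. Otherwise (b) holds, by Theorems \ref{t:large} and \ref{t:bounded}.
\end{proof}

\end{document}
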